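\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1}. \textit{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\allowdisplaybreaks

\begin{document}

\title[Reversed HLS inequality on general domains]{Sharp reversed Hardy--Littlewood--Sobolev inequality on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the sharp reversed Hardy--Littlewood--Sobolev inequality of Ng\^o and Nguyen from the half space to sets $\Omega\subset\R^n$ of locally finite perimeter, for all $n\geqslant2$ and all kernels $|x-y|^\lambda$ with $\lambda>0$. At the conformal exponent $p_c=2(n-1)/(2n-2+\lambda)$, we bound the loss in the best constant from both sides by M\"obius invariant isoperimetric deficits of $\Omega$, with the optimal linear rate and with no regularity assumption. We also find the exact set of exponents for which every bounded $C^1$ domain admits extremal functions: it consists of $p_c$ and the interval $n/(n+\lambda)<p<p_c$. For every other exponent, the ball has the same best constant as the half space and has no extremal functions.
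\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood--Sobolev (HLS) inequalities compare $\iint f(x)|x-y|^\lambda g(y)\,dxdy$ with $\|f\|_p\|g\|_r$. For $\lambda<0$ the integral is bounded from above. The sharp form of this bound was studied by Lieb \cite{Lie83} on $\R^n$, and by Dou and Zhu \cite{DZ15h} when $g$ lives on the half space $\R^n_+$ and $f$ on its boundary. For $\lambda>0$ the inequality on $\R^n$ is reversed, as Dou and Zhu \cite{DZ15} and Beckner \cite{Bec15} discovered.

The present paper concerns the reversed inequality between a set and its boundary. Throughout, $n\geqslant2$, $\lambda>0$, and $p,r\in(0,1)$ satisfy
\begin{equation}\label{eq:cond}
\frac{n-1}n\frac1p+\frac1r-\frac\lambda n=2-\frac1n .
\end{equation}
Thus $p$ ranges over $((n-1)/(n-1+\lambda),1)$. We put
\[
P=\frac p{1-p},\qquad Q=\frac r{1-r},\qquad p_*=\frac n{n+\lambda},\qquad p_c=\frac{2(n-1)}{2(n-1)+\lambda}.
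\]
A set $\Omega\subset\R^n$ is called \emph{admissible} if it has locally finite perimeter and neither $\Omega$ nor its complement is a null set. Let $\sigma=\sigma_\Omega$ be the surface measure on its reduced boundary. We denote by $\C(\Omega)\geqslant0$ the largest constant such that
\begin{equation}\label{eq:HLS}
I(f,g):=\int_\Omega\int f(x)|x-y|^\lambda g(y)\,d\sigma(x)dy\geqslant\C(\Omega)\|f\|_{L^p(\sigma)}\|g\|_{L^r(\Omega)}
\end{equation}
for all nonnegative $f\in L^p(\sigma)$ and $g\in L^r(\Omega)$, and we write $\C^+=\C(\R^n_+)$. Our starting point is the following result of Ng\^o and Nguyen.

\begin{theorem}[see \cite{NN17}]\label{thmNN}
The constant $\C^+$ is positive and is attained. In every extremal pair $(f,g)$, the function $f$ is radially symmetric about a point $a\in\partial\R^n_+$. If $p=p_c$, then $f(x)=c(t^2+|x-a|^2)^{1-n-\lambda/2}$ for some $c,t>0$.
\end{theorem}

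The last assertion is stated in \cite{NN17} for $n\geqslant3$; for all $n\geqslant2$ it is contained in \cite{DHL23}. Theorem \ref{thmNN} has since been extended to weighted kernels \cite{CLT19,DHL23,DHM23} and to interpolation inequalities \cite{GPX26}. Dou, Guo and Zhu \cite{DGZ17} reached the case $p=p_c$ through subcritical inequalities on the ball, which for this exponent is equivalent to the half space.

Other domains have been considered for negative $\lambda$. For $\lambda=2-n$ and the conformal exponent, Gluck and Zhu \cite{GZ19} asked what the best constant of a smooth bounded domain is and when it is attained. They showed that it is attained if it differs from that of the ball, and verified this for annuli with a small hole. The corresponding problem for harmonic extensions was posed by Hang, Wang and Yan \cite{HWY09}; see also \cite{JX18}. Stability with respect to the functions, on a fixed ball, is studied in \cite{FPR25,YZ26}.

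We take up the two questions of Gluck and Zhu for the reversed inequality and for all exponents. The first step is to decide when \eqref{eq:HLS} holds with a positive constant. For $a\in\R^n$ and $t>0$ let $w_{a,t}(x)=(1+|x-a|^2/t^2)^{\lambda/2}$, and set
\[
M(\Omega)=\sup_{a,t}\ t^{-\lambda}\Big(\int w_{a,t}^{-P}d\sigma\Big)^{1/P}\Big(\int_\Omega w_{a,t}^{-Q}dy\Big)^{1/Q}.
\]

\begin{theorem}\label{thmGeneral}
There is $c_\lambda>0$ such that, for every admissible set $\Omega$,
\[
c_\lambda/M(\Omega)\leqslant\C(\Omega)\leqslant\min\{\C^+,1/M(\Omega)\}.
\]
In particular, $\C(\Omega)>0$ if $\sigma(B(a,t))\leqslant Ct^{n-1}$ for all balls.
\end{theorem}

Our first main result measures the gap between $\C(\Omega)$ and $\C^+$ when $p=p_c$. Let $\rho_{a,t}(x)=2t/(t^2+|x-a|^2)$, so that $\rho_{a,t}^2|dx|^2$ is a round metric of curvature one. The perimeter and the volume of $\Omega$ in this metric are
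\[
A(a,t)=\int\rho_{a,t}^{n-1}d\sigma,\qquad V(a,t)=\int_\Omega\rho_{a,t}^n\,dy .
\]
Let $\mathcal I(V)$ be the perimeter of a cap of volume $V$ in $\Sp^n$. In the spirit of the conformal volume of Li and Yau \cite{LY82}, we define
\[
\overline\delta(\Omega)=\sup_{a,t}\big(A-\mathcal I(V)\big),\qquad
\delta(\Omega)=\sup_{V(a,t)=|\Sp^n|/2}\big(A-|\Sp^{n-1}|\big).
\]
By the isoperimetric theorem on $\Sp^n$ we have $0\leqslant\delta\leqslant\overline\delta\leqslant\infty$. Each of these deficits vanishes exactly when $\Omega$ is, up to a null set, a half space, a ball, or the exterior of a ball.

\begin{theorem}\label{thmDeficit}
Let $p=p_c$. There are $c,C,\delta_0>0$, depending only on $n$ and $\lambda$, such that every admissible set $\Omega$ satisfies
\begin{equation}\label{eq:main}
\C^+\big(1+C\,\overline\delta(\Omega)\big)^{-\frac\lambda{2(n-1)}}\leqslant\C(\Omega)\leqslant\C^+\big(1+c\,\delta(\Omega)\big)^{-\frac\lambda{2(n-1)}}.
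\end{equation}
If $\overline\delta(\Omega)\leqslant\delta_0$, then the lower bound holds with $\delta(\Omega)$ in place of $\overline\delta(\Omega)$.
\end{theorem}

The lower bound extends the sharp conformal inequality of \cite{NN17} to every admissible set. The upper bound shows that only the M\"obius images of the half space have the constant $\C^+$. The last assertion shows that the linear rate is optimal in both directions.

Our second main result covers all exponents. It exhibits a second threshold, $p_*$, which plays no role in Theorem \ref{thmNN}.

\begin{theorem}\label{thmExistence}
Let $\Omega\subset\R^n$ be a bounded $C^1$ domain and let $B$ be the unit ball.
\begin{itemize}
\item[(i)] If $p_*<p<p_c$, then $\C(\Omega)<\C^+$ and $\C(\Omega)$ is attained.
\item[(ii)] If $p=p_c$, then $\C(\Omega)$ is attained.
\item[(iii)] For every other $p$, we have $\C(B)=\C^+$ and $\C(B)$ is not attained.
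\end{itemize}
Consequently, extremal functions exist on all bounded $C^1$ domains if and only if $p\in(p_*,p_c)\cup\{p_c\}$.
\end{theorem}

When $n=2$ we have $p_*=p_c$, so the disc and the half plane have the same best constant for every $p$. We do not obtain a closed formula for $\C^+$, and the constants in Theorem \ref{thmDeficit} come from compactness arguments and are not explicit.

Let us indicate the origin of the methods. Theorem \ref{thmGeneral} rests on the Carlson--Levin argument, which was applied to reversed HLS inequalities in \cite{CDDFH19}. For Theorem \ref{thmDeficit} we compute a second variation with respect to the domain, as Fuglede \cite{Fug89} did for the perimeter. We reach rough sets by a blow-up of the excess in the manner of De Giorgi, and we pass from local to global bounds as in \cite{BE91}. Part (iii) of Theorem \ref{thmExistence} is obtained by averaging the half space inequality over all inversions centered on $\partial B$. In this argument, $p_*$ and $p_c$ are the exponents at which a certain power of $|y|$ is harmonic.

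\section{The inequality on general sets: Proof of Theorem \ref{thmGeneral}}

We write $m=n-1$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $K[\mu](x)=\int|x-y|^\lambda d\mu(y)$. A function $g$ is identified with the measure $g\,dy$. Condition \eqref{eq:cond} reads $m/P+n/Q=\lambda$. Hence the numbers
\[
\tau=\lambda P-m,\qquad\tau'=\lambda Q-n
\]
are positive and $\tau\tau'=mn$. The number $\tau$ increases with $p$, and the exponents $p_*$ and $p_c$ correspond to $\tau=1$ and $\tau=m$.

Define $\C(\sigma,\Omega)$ by \eqref{eq:HLS} for any nonzero Radon measure $\sigma$ and any set $\Omega$ of positive measure. We use the same definition on $\Sp^n\subset\R^{n+1}$, with the chordal distance. The reversed H\"older inequality states that
\begin{equation}\label{eq:holder}
\int fw\,d\sigma\geqslant\|f\|_{L^p(\sigma)}\Big(\int w^{-P}d\sigma\Big)^{-1/P},
\end{equation}
with equality exactly for the multiples of $w^{-P-1}$. The same holds for $(r,Q)$. Therefore
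\begin{equation}\label{eq:dual}
\C(\sigma,\Omega)^{-P}=\sup\Big\{\int K[g1_\Omega]^{-P}d\sigma:\ g\geqslant0,\ \|g\|_{L^r(\Omega)}=1\Big\}.
\end{equation}
We need two standard semicontinuity properties.

\begin{lemma}\label{lemSemi}
\textup{(i)} On $\R^n$ or $\Sp^n$, suppose that $\sigma_j\to\sigma\neq0$ vaguely, that $\Omega_j\to\Omega$ in $L^1_{\rm loc}$, and that $|\Omega|>0$. Then $\limsup\C(\sigma_j,\Omega_j)\leqslant\C(\sigma,\Omega)$.

\textup{(ii)} On a compact metric space, suppose that $\sigma_j\to\sigma$ and $f_j\sigma_j\to F$ weakly, where $f_j\geqslant0$. Let $f\sigma$ be the absolutely continuous part of $F$. Then $\limsup\int f_j^pd\sigma_j\leqslant\int f^pd\sigma$.
\end{lemma}

\begin{proof}
(i) By truncation and approximation in $L^1$, continuous functions with compact support suffice to compute $\C(\sigma,\Omega)$. For such functions, all three integrals in \eqref{eq:HLS} converge.

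(ii) Young's inequality gives $f_j^p\leqslant pf_j\varphi+(1-p)\varphi^{-P}$. Hence the upper limit is at most $p\int\varphi\,dF+(1-p)\int\varphi^{-P}d\sigma$ for continuous $\varphi>0$. By approximation in $L^1(F+\sigma)$, this also holds for Borel functions $\varphi$ with values in $[\eta,1/\eta]$. Take $\varphi=\eta$ on a $\sigma$-null set carrying the singular part of $F$, and elsewhere let $\varphi$ be the truncation of $f^{p-1}$ to $[\eta,1/\eta]$. The bound is then at most $\int f^pd\sigma+\eta\int dF+\eta^P\int d\sigma$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGeneral}]
With $w=w_{a,t}$, we have $|x-y|^\lambda\leqslant t^\lambda w(x)w(y)$. Testing \eqref{eq:HLS} with $w^{-P-1}$ and $w^{-Q-1}$, restricted to large balls, gives $\C(\Omega)\leqslant1/M(\Omega)$. By De Giorgi's theorem \cite[Theorem 15.5]{Mag12}, the blow-ups of $\Omega$ at a point of the reduced boundary converge to a half space, together with their surface measures. Lemma \ref{lemSemi}(i) and scale invariance give $\C(\Omega)\leqslant\C^+$.

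For the lower bound we may assume that $f$ and $g$ are bounded, have compact support, and have integral one. Write $I(f,g)=t^\lambda$. There is $a\in\Omega$ with $\int f|x-a|^\lambda d\sigma\leqslant t^\lambda$. The triangle inequality then gives $\int_\Omega g|y-a|^\lambda dy\leqslant2^{\lambda+1}t^\lambda$. Thus
\begin{equation}\label{eq:center}
I(f,g)=t^\lambda,\qquad\int fw_{a,t}\,d\sigma\leqslant C_\lambda,\qquad\int_\Omega gw_{a,t}\,dy\leqslant C_\lambda .
\end{equation}
By \eqref{eq:holder}, $\|f\|_p\|g\|_r\leqslant C_\lambda^2M(\Omega)I(f,g)$. The last assertion of the theorem follows because $\lambda P>m$ and $\lambda Q>n$.
\end{proof}

The same normalization yields an existence criterion of the type found in \cite{HWY09,GZ19}.

\begin{proposition}\label{propCriterion}
If $\Omega$ is a bounded $C^1$ domain and $\C(\Omega)<\C^+$, then $\C(\Omega)$ is attained.
\end{proposition}

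\begin{proof}
Take a minimizing sequence $(f_j,g_j)$ and choose $a_j,t_j$ as above. Then $\operatorname{dist}(a_j,\partial\Omega)\leqslant t_j\leqslant\operatorname{diam}\Omega$. Transfer the functions to $\Omega_j=(\Omega-a_j)/t_j$, so that \eqref{eq:center} holds with $a=0$ and $t=1$. Along a subsequence, $\Omega_j$ and its surface measure $\sigma_j$ converge to a set $\Omega_\infty$ and its surface measure. The set $\Omega_\infty$ is a half space if $t_j\to0$, and is similar to $\Omega$ otherwise.

Let $w=w_{0,1}$. Since $\sigma_j(B(0,R))\leqslant CR^m$, the measures $w^{-P}\sigma_j$ and $w^{-Q}1_{\Omega_j}$ converge weakly on $\R^n\cup\{\infty\}$, with no mass at infinity. We may assume that $wf_j\sigma_j$ and $wg_j1_{\Omega_j}$ converge weakly as well. Apply Lemma \ref{lemSemi}(ii) to the densities $w^{P+1}f_j$ and $w^{Q+1}g_j$. Since $(P+1)p=P$ and $(Q+1)r=Q$, we obtain a pair $(f,g)$ on $\Omega_\infty$ with $I(f,g)\leqslant1$ and $1/\C(\Omega)\leqslant\|f\|_p\|g\|_r<\infty$. The hypothesis excludes the half space, so this pair is extremal for a set similar to $\Omega$.
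\end{proof}

\section{Second order analysis near a hemisphere}\label{secLocal}

In this section and the next, $p=p_c$. Thus $P=2m/\lambda$ and $Q=2n/\lambda$.

\subsection{Preliminaries}

A M\"obius map or a stereographic projection $\gamma$ satisfies $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. Hence $I(f,g)$ does not change when $f^p\sigma$ and $g^rdy$ are pushed forward by $\gamma$, and $\C$ is invariant. We lift $\Omega$ to a set $E\subset\Sp^n$. The perimeters and volumes of the M\"obius images of $E$ are the numbers $A(a,t)$ and $V(a,t)$, and
\begin{equation}\label{eq:MAV}
M(\Omega)=2^{-\lambda}\sup_{a,t}A^{1/P}V^{1/Q}.
\end{equation}

Write $\xi=(\xi',z)\in\R^n\times\R$ for points of $\Sp^n$. Let $e=e_{n+1}$, $H=\{z<0\}$, $\Gamma=\partial H$ and $S=|\Gamma|=|\Sp^{n-1}|$. The field $X=\nabla z=e-z\xi$ has divergence $-nz$. The kernel $K(x,y)=|x-y|^\lambda$ satisfies
\begin{equation}\label{eq:XK}
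X_xK(x,y)=\lambda|x-y|^{\lambda-2}\big(z(x)\,x\cdot y-z(y)\big).
\end{equation}
On the whole sphere we define
\[
v=K[\sigma_H],\qquad g_0=v^{-Q-1},\qquad u=K[g_01_H].
\]
These are positive functions of $z$, and $v$ is even. Since $|\nabla^iK|\lesssim|x-y|^{\lambda-i}$, the function $v$ is $C^1$, and $K[g]$ is $C^2$ for every bounded $g$. By Theorem \ref{thmNN} and \eqref{eq:holder}, the pair $(1,g_0)$ is extremal for $H$, and it is the only extremal pair up to M\"obius maps and constant factors. Thus
\[
\C^+=J^{-1/Q}S^{-1/p},\qquad\text{where }J=\int_Hv^{-Q}=Su(0).
\]
We write $\langle\cdot,\cdot\rangle_*$ and $\|\cdot\|_*$ for the scalar product and norm of $L^2(H,v^{-Q}dy/u(0))$.

\subsection{Two spectral inequalities}

For a function $\psi$ on $\Gamma$ and for $y\in H$, let
\[
\mathcal T\psi(y)=\frac1{v(y)}\int_\Gamma X_xK(x,y)\psi(x)\,dx,\qquad
\mathcal U\psi(y)=\frac1{v(y)}\int_\Gamma K(x,y)\psi(x)\,dx .
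\]
Here $0<X_xK=\lambda|z(y)||x-y|^{\lambda-2}\leqslant\lambda|x-y|^{\lambda-1}$. Both operators are bounded in $L^2$ by Schur's test. The second variation with respect to the domain will be
\[
\mathcal B(\psi)=\frac1P\int_\Gamma\big(|\nabla\psi|^2-m\psi^2\big)-\frac{u''(0)}{u(0)}\int_\Gamma\psi^2+(Q+1)\|\mathcal T\psi\|_*^2 .
\]

\begin{lemma}\label{lemSpectral}
Let $0\neq\psi\in L^2(\Gamma)$ be orthogonal to the affine functions. Then
\begin{itemize}
\item[(i)] $\mathcal B(\psi)>0$, provided $\psi\in H^1(\Gamma)$;
\item[(ii)] $(Q+1)\|\mathcal U\psi\|_*^2<(1-p)\int_\Gamma\psi^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_\ell$ be the zonal polynomial of degree $\ell$ on $\Sp^m$, with $G_\ell(1)=1$. Recall that $G_\ell'(1)=\ell(\ell+m-1)/m$, and that $G_\ell'/G_\ell'(1)$ is the zonal polynomial of degree $\ell-1$ on $\Sp^{m+2}$. Hence
\begin{equation}\label{eq:gegen}
|G_\ell'|<G_\ell'(1)\quad\text{a.e. on }(-1,1),\qquad\ell\geqslant2 .
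\end{equation}

(i) The operator $(Q+1)\mathcal T^*\mathcal T$ has a positive, integrable, rotation invariant kernel. By the Funk--Hecke formula, its eigenvalue in degree $\ell$ is $\beta_\ell=\int_{-1}^1G_\ell\,d\mu$, where $\mu$ is a finite measure with positive density. We compute $\beta_0$ and $\beta_1$ from conformal invariance.

Let $L$ be either the rotation field $\xi_1e-ze_1$ or the operator $X+\lambda z/2$. On $\Gamma$ we have $L=\varphi X$, with $\varphi=\xi_1$ or $\varphi=1$ respectively. In both cases $(L_x+L_y)K=0$; in the second case this follows from \eqref{eq:XK}. Therefore $\mathcal T\varphi=-Lv/v$ and $L_x^2K=L_y^2K$. Since $n+\lambda/2=(Q+1)\lambda/2$, the formal adjoint satisfies $L^*g_0=(Q+1)v^{-Q-2}Lv$ in both cases. Moreover, $Lv$ is continuous and vanishes on $\Gamma$. Fubini's theorem and integration by parts give
\[
\int_\Gamma L^2u=\int_Hg_0L^2v=(Q+1)\int_Hv^{-Q-2}(Lv)^2=u(0)(Q+1)\|\mathcal T\varphi\|_*^2 .
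\]
On $\Gamma$, the function $L^2u$ equals $\xi_1^2u''(0)$ in the first case and $u''(0)+\lambda u(0)/2$ in the second. It follows that
\[
\beta_1=u''(0)/u(0),\qquad\beta_0-\beta_1=\lambda/2=m/P .
\]
The eigenvalue of $\mathcal B$ in degree $\ell$ is therefore
\[
G_\ell'(1)(\beta_0-\beta_1)-(\beta_0-\beta_\ell)=\int_{-1}^1\big[G_\ell'(1)(1-s)-(1-G_\ell(s))\big]d\mu(s).
\]
By \eqref{eq:gegen}, it is positive for $\ell\geqslant2$.

(ii) The extremality of $f=1$ on $H$, tested against $1+t\xi_1$ to second order in $t$, gives $(Q+1)\|\mathcal U\xi_1\|_*^2\leqslant(1-p)\int_\Gamma\xi_1^2$. If $Y$ is a spherical harmonic of degree $\ell\geqslant1$, then $\mathcal UY(\xi)=\kappa_\ell(z)Y(\xi'/|\xi'|)$. Put $k(s)=(2-2s\sqrt{1-z^2})^{\lambda/2}$. Up to a factor independent of $\ell$, the number $\kappa_\ell(z)$ equals
\[
\int_{-1}^1k\,G_\ell\,(1-s^2)^{m/2-1}ds=\frac1m\int_{-1}^1k'\frac{G_\ell'}{G_\ell'(1)}(1-s^2)^{m/2}ds,
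\]
where we used the differential equation of $G_\ell$. Since $k'<0$, inequality \eqref{eq:gegen} gives $|\kappa_\ell|<|\kappa_1|$ on $(-1,0)$ for $\ell\geqslant2$. Expanding $\psi$ in spherical harmonics proves (ii).
\end{proof}

\subsection{Linearization of rough sets}

We call $E\subset\Sp^n$ \emph{balanced} if $|E|=|H|$, and we then write $D(E)=\Per(E)-S\geqslant0$. A sequence $E_j$ of balanced sets is \emph{normalized} if
\[
0<D(E_j)\to0,\qquad E_j\to H\text{ in }L^1,\qquad\int_{E_j}\xi'=0 .
\]
Any balanced sequence with $0<D(E_j)\to0$ becomes normalized, for large $j$, once we rotate $\int_{E_j}\xi$ into the direction $-e$. This follows from compactness in $BV$ and the equality case of the isoperimetric theorem.

Fix a normalized sequence and drop the index $j$. Let $\sigma$ and $\nu\in\R^{n+1}$ be the surface measure and the outer unit normal of $E$. Set
\[
\chi=1_E-1_H,\qquad\ex=(1-e\cdot\nu)\sigma=\tfrac12|\nu-e|^2\sigma,\qquad\eps^2=\ex(\Sp^n).
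\]
Note that $z\chi\geqslant0$ and $\int\chi=0$. Since $X\cdot\nu=e\cdot\nu$, the divergence theorem gives
\begin{equation}\label{eq:calib}
\int w\,d\sigma=\int_\Gamma w+\int\chi\dv(wX)+\int w\,d\ex,\qquad w\in C^1(\Sp^n).
\end{equation}
We take $w=1$, use $z=\xi\cdot(e-\nu)$, and split $\int|\chi|$ at $|z|=\eps$. This yields, in turn,
\begin{equation}\label{eq:apriori}
\eps^2=D(E)+n\int z\chi\to0,\qquad\int z^2d\sigma\leqslant2\eps^2,\qquad\int|\chi|\lesssim\eps .
\end{equation}
In particular, $\sigma\to\sigma_H$ weakly.

\begin{lemma}\label{lemBlow}
Along a subsequence, $\ex/\eps^2$ converges weakly to a probability measure $\mm$, and there is $\psi\in H^1(\Gamma)$, orthogonal to the affine functions, such that
\begin{equation}\label{eq:limits}
\frac1\eps\int w\chi\to\int_\Gamma w\psi,\qquad\frac1{\eps^2}\int wz\chi\to\frac12\int_\Gamma w\psi^2\qquad\text{for all }w\in C(\Sp^n),
\end{equation}
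and
\begin{equation}\label{eq:lsc}
\mathcal N(\psi):=\frac12\int_\Gamma\big(|\nabla\psi|^2+\psi^2\big)\leqslant\mm(\Gamma).
\end{equation}
Moreover, $D(E)\leqslant\eps^2\leqslant2D(E)$ for large $j$.
\end{lemma}

The last bound is a form of the quantitative isoperimetric inequality of \cite{BDF17}. We shall also need the precise limits.

\begin{proof}
For $s>0$, let $E^s\subset\Gamma\times\R$ be the image of $E\cap\{|z|<1/2\}$ under $\xi\mapsto(\xi'/|\xi'|,z/s)$. The component of $\nu$ tangent to the level sets of $z$ has length at most $|\nu-e|$. Hence, for an open zone $Z\subset\{|z|<1/2\}$, the perimeter of $E^s$ in the image of $Z$ is at most
\begin{equation}\label{eq:stretch}
C\Big(\sigma(Z)+\frac1s\int_Z|\nu-e|\,d\sigma\Big)\lesssim\sigma(Z)+\frac\eps s\,\sigma(Z)^{1/2}.
\end{equation}

\step{1}{The region far from $\Gamma$.} Let $R$ be large, let $R\eps\leqslant s\leqslant1/4$, and take $Z=\{s<z<2s\}$. By \eqref{eq:apriori} and \eqref{eq:stretch}, both the volume and the perimeter of $E^s$ in $\Gamma\times(1,2)$ are $O(\eps^2/s^2)$. The relative isoperimetric inequality improves the volume bound to $O((\eps/s)^{2n/m})$. Thus $\int_Zz\chi\lesssim\eps^2(\eps/s)^{2/m}$. In the same way, $|E\cap\{z>1/4\}|\lesssim\eps^{2n/m}$. In $\{z<0\}$ we argue with the complement of $E$. Summing over dyadic zones, we get
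\begin{equation}\label{eq:tail}
\int_{|z|>R\eps}z\chi\lesssim R^{-2/m}\eps^2 .
\end{equation}

\step{2}{The limit is a subgraph.} By \eqref{eq:stretch}, the sets $E^\eps$ have locally bounded perimeter. Hence a subsequence converges in $L^1_{\rm loc}(\Gamma\times\R)$. On compact sets, the positive part of the vertical derivative of $1_{E^\eps}$ has mass at most $C\int(e\cdot\nu)_-d\sigma\leqslant C\eps^2$. The limit is therefore the subgraph of a function $\psi:\Gamma\to[-\infty,\infty]$. Fatou's lemma and \eqref{eq:apriori} give $\psi\in L^2(\Gamma)$. Local convergence and \eqref{eq:tail} give \eqref{eq:limits}. The orthogonality follows from $\int\chi=0$ and $\int\xi'\chi=0$.

\step{3}{The energy bound.} Let $Y$ be a smooth tangent field and $\beta$ a smooth function on $\Gamma$. Extend both to $\Sp^n$ with support in $\{|z|\leqslant\eta\}$, keeping $Y$ tangent to the level sets of $z$. By \eqref{eq:calib} and \eqref{eq:limits},
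\[
\frac1\eps\int(Y+\beta\xi)\cdot(\nu-e)\,d\sigma=\frac1\eps\int\chi\dv Y-\frac1\eps\int\beta z\,d\sigma\to\int_\Gamma\psi\,(\dv_\Gamma Y-\beta).
\]
By the Cauchy--Schwarz inequality, the square of this limit is at most
\[
2\mm(\{|z|\leqslant\eta\})\int_\Gamma(|Y|^2+\beta^2).
\]
Letting $\eta\to0$ and using duality, we obtain $\psi\in H^1(\Gamma)$ and \eqref{eq:lsc}. Finally, the orthogonality gives $\int|\nabla\psi|^2\geqslant2n\int\psi^2$. Hence $\int\psi^2\leqslant2/(2n+1)$ and $D(E)/\eps^2\to1-\frac n2\int\psi^2>\frac12$.
\end{proof}

\subsection{Expansion of the quotient}

We continue along the subsequence of Lemma \ref{lemBlow}.

\begin{lemma}\label{lemExpand}
Let $f>0$ be a smooth function of $z\in[-1,1]$ which equals $1$ near $z=0$. Let $h\in C_c(H)$ satisfy $\langle h,1\rangle_*=0$, and put $g=g_0(1+\eps h)$. Then, on $E$ and up to errors $o(\eps^2)$,
\begin{align*}
\|f\|_p^p&=S+\eps^2\Big[-\frac n2\int_\Gamma\psi^2+\int f^pd\mm\Big],\\
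\frac{\|g\|_r^r}{u(0)}&=S-\eps^2\,\frac{r(1-r)}2\|h\|_*^2,\\
\frac{I(f,g)}{u(0)}&=S+\eps^2\Big[\frac12\Big(\frac{u''(0)}{u(0)}-n\Big)\int_\Gamma\psi^2+\int\frac{fu}{u(0)}d\mm+\langle h,\mathcal T\psi\rangle_*\Big].
\end{align*}
\end{lemma}

\begin{proof}
If $w\in C^2(\Sp^n)$ depends only on $z$, then $\dv(wX)=(1-z^2)w'-nzw$. Using $\int\chi=0$, \eqref{eq:calib} and \eqref{eq:limits}, we find
\begin{equation}\label{eq:zonal}
\int w\,d\sigma=Sw(0)+\eps^2\Big[\frac{w''(0)-nw(0)}2\int_\Gamma\psi^2+\int w\,d\mm\Big]+o(\eps^2).
\end{equation}
The choice $w=f^p$ gives the first formula. Since $v'(0)=0$ and $h$ vanishes near $\Gamma$, \eqref{eq:limits} also gives
\begin{equation}\label{eq:small}
\int\chi v^{-Q}=o(\eps^2),\qquad\int|\chi h|=o(\eps).
\end{equation}
As $g^r=v^{-Q}(1+\eps h)^r$, the second formula follows.

For the third, put $W=K[\chi g]$ and write
\[
I(f,g)=\int fu\,d\sigma+\eps\int fK[hg_0]\,d\sigma+\int fW\,d\sigma .
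\]
The first term is given by \eqref{eq:zonal}. Since $\int_\Gamma K[hg_0]=0$, formulas \eqref{eq:calib} and \eqref{eq:limits} show that the second term is $\eps^2u(0)\langle h,\mathcal T\psi\rangle_*+o(\eps^2)$.

It remains to show that the last term is $o(\eps^2)$, and we again use \eqref{eq:calib}. We have $\int_\Gamma W=\int\chi gv=o(\eps^2)$ by \eqref{eq:small}, and $\int fW\,d\ex=O(\eps^3)$. By \eqref{eq:XK}, the remaining term $\int\chi\dv(fWX)$ is bounded in absolute value by a constant times
\[
\iint|\chi(x)||\chi(y)||x-y|^{\lambda-1}\min\Big\{1,\frac{|z(x)|+|z(y)|}{|x-y|}\Big\}dxdy .
\]
The region $|x-y|\geqslant\eta$ contributes $O_\eta(\eps^3)$, by \eqref{eq:apriori}. In the region $|x-y|<\eta$ we may assume by symmetry that $|z(y)|\leqslant|z(x)|$. This zone meets a ball of radius $\rho$ in volume $O(|z(x)|\rho^m)$. The integral in $y$ is therefore $O(|z(x)|\eta^\lambda)$, and the region contributes $O(\eta^\lambda\eps^2)$. Since $\eta$ is arbitrary, the proof is complete.
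\end{proof}

\begin{proposition}\label{propLocal}
For every normalized sequence $E_j$ there is $c>0$ such that, along a subsequence, $\C(E_j)\leqslant\C^+(1-cD(E_j))$.
\end{proposition}

\begin{proof}
Put $\Lambda=f^p/p-fu/u(0)$, so that $\Lambda=1/P$ on $\Gamma$. Taking $f\leqslant1$ small outside a thin zone around $\Gamma$, we arrange that $\Lambda_0=\min\Lambda>0$. By Lemma \ref{lemExpand}, the quantity $S\eps^{-2}\log\big(I(f,g)/(\C^+\|f\|_p\|g\|_r)\big)$ converges to
\[
\frac12\Big(\frac{u''(0)}{u(0)}+\frac nP\Big)\int_\Gamma\psi^2-\int\Lambda\,d\mm+\langle h,\mathcal T\psi\rangle_*+\frac{\|h\|_*^2}{2(Q+1)} .
\]
By \eqref{eq:lsc}, we have $\int\Lambda\,d\mm\geqslant\mathcal N(\psi)/P+\Lambda_0(1-\mathcal N(\psi))$. Rotation invariance gives $\langle\mathcal T\psi,1\rangle_*=0$, so $h$ can be taken arbitrarily close to $-(Q+1)\mathcal T\psi$. The infimum of the limit over $h$ is thus at most
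\[
-\tfrac12\mathcal B(\psi)-\Lambda_0\big(1-\mathcal N(\psi)\big).
\]
Since $\mathcal N(\psi)\leqslant1$, this number is negative, by Lemma \ref{lemSpectral}(i) if $\psi\ne0$ and trivially if $\psi=0$. As $D(E)\leqslant\eps^2$, the proposition follows.
\end{proof}

\section{The best constant and the deficit: Proof of Theorem \ref{thmDeficit}}

If $A(a,t)$ is infinite for one pair $(a,t)$, it is infinite for all pairs. Then $\delta=\overline\delta=\infty$, and $\C(\Omega)=0$ by Theorem \ref{thmGeneral}. We may therefore work with sets of finite perimeter in $\Sp^n$.

\subsection{The upper bound}\mbox{}

\step{1}{If $\C(E)=\C^+$, then $E$ is a cap.} Project $E$ to $\Omega\subset\R^n$. We may assume that $0$ is a point of the reduced boundary, with inner normal $e_n$. As $t\to0$, the function $s\mapsto V(ste_n,t)$ converges to its counterpart for $\R^n_+$. The latter is strictly increasing and equals $|H|$ at $s=0$. Hence there are $s(t)\to0$ with $V(s(t)te_n,t)=|H|$.

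We claim that $A(s(t)te_n,t)\to S$. Indeed, $\sigma(B(0,\rho))\leqslant C\rho^m$ for $\rho\leqslant1$, so the region $Rt<|x|<1$ contributes $O(R^{-m})$ to $A$. The region $|x|\geqslant1$ contributes $O(t^m)$. On $|x|\leqslant Rt$ we use De Giorgi's theorem, and the claim follows.

Thus $E$ has balanced M\"obius images with $D\to0$. If $E$ were not a cap, these would have $D>0$, and Proposition \ref{propLocal} would give $\C(E)<\C^+$.

\step{2}{The quantitative estimate.} Suppose that the upper bound in \eqref{eq:main} fails for every $c$. Then there are balanced sets $E_j$ with
\begin{equation}\label{eq:contra}
\big(\C^+/\C(E_j)\big)^P<1+D(E_j)/j .
\end{equation}
By Theorem \ref{thmGeneral} and \eqref{eq:MAV}, the left side is at least $1$ and at least a fixed multiple of $D(E_j)$. Hence $D(E_j)$ is positive and bounded, and $\C(E_j)\to\C^+$. Along a subsequence, $E_j\to E$ in $L^1$ and $\sigma_{E_j}\to\sigma_\infty\geqslant\sigma_E$ weakly. Lemma \ref{lemSemi}(i) and \eqref{eq:dual} give
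\[
\C^+\leqslant\C(\sigma_\infty,E)\leqslant\C(E)\leqslant\C^+ .
\]
By Step 1, $E$ is a hemisphere. Inserting its extremal function $g$ in \eqref{eq:dual}, we see that $\sigma_\infty=\sigma_E$. Thus $D(E_j)\to0$, and \eqref{eq:contra} contradicts Proposition \ref{propLocal}.

\subsection{The lower bound}

It suffices to find $C$ and $\delta_0$ such that
\begin{equation}\label{eq:lower}
\C(\Omega)\geqslant\C^+\exp(-C\delta(\Omega))\qquad\text{whenever }\overline\delta(\Omega)\leqslant\delta_0 .
\end{equation}
Indeed, if $\overline\delta>\delta_0$, then Theorem \ref{thmGeneral} and \eqref{eq:MAV} give $\C(\Omega)^{-P}\lesssim S+\overline\delta\lesssim\overline\delta$.

Suppose that \eqref{eq:lower} fails for all $C$ and $\delta_0$. Then there are sets $\Omega_j$ with $\overline\delta(\Omega_j)\to0$, and bounded functions $f_j,g_j$ with compact support, such that
\begin{equation}\label{eq:contra2}
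\mathcal R_j:=\frac{I(f_j,g_j)}{\|f_j\|_p\|g_j\|_r}<\C^+\exp(-j\delta(\Omega_j)).
\end{equation}
In particular, no $\Omega_j$ is a M\"obius image of a half space.

\step{1}{Compactness.} After a similarity, \eqref{eq:center} holds with $a=0$ and $t=1$. Lift everything to $\Sp^n$. We obtain sets $E_j$ of bounded perimeter, with surface measures $\sigma_j$. The masses of $f_j\sigma_j$ and $g_j1_{E_j}$ are bounded, $I(f_j,g_j)=1$, and $\|f_j\|_p\|g_j\|_r\geqslant1/\C^+$. By H\"older's inequality, $|E_j|$ and $\Per(E_j)$ stay away from zero. Since $\Per(E_j)-\mathcal I(|E_j|)\to0$, a subsequence converges to a nondegenerate cap $E$, and $\sigma_j\to\sigma_E$.

Pass to weak limits of $f_j\sigma_j$ and $g_j1_{E_j}$. By Lemma \ref{lemSemi}(ii), the densities $f,g$ of their absolutely continuous parts satisfy $\|f\|_p\|g\|_r\geqslant1/\C^+$. Also $I(f,g)\leqslant1$, and this inequality would be strict if a singular part were present. Hence there are no singular parts, and $(f,g)$ is extremal. After a fixed M\"obius map and multiplication by constants, $(E,f,g)=(H,1,g_0)$.

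It follows that $u_j=K[g_j1_{E_j}]\to u$ uniformly. We replace $f_j$ by $(u_j/u(0))^{-P-1}$. By \eqref{eq:holder}, this does not increase $\mathcal R_j$. Now $f_j$ converges uniformly on $\Sp^n$ to a positive $C^1$ function which equals $1$ on $\Gamma$.

\step{2}{Normalization.} For a M\"obius map $\gamma$ near the identity, consider
\[
\Big(|\gamma E_j|-|H|,\ \int_{\gamma E_j}\xi',\ \int\xi'\,d\gamma_*(f_j^p\sigma_j)\Big)\in\R^{2n+1}.
\]
These functions of $\gamma$ converge uniformly to the corresponding function for $(H,1)$, which vanishes at the identity. Its differential in the $2n+1$ directions $X$, $\xi_ie-ze_i$ and $\nabla\xi_i$, where $1\leqslant i\leqslant n$, is diagonal and invertible. By degree theory, the $j$th function has a zero $\gamma_j$, with $\gamma_j\to\mathrm{id}$. After applying $\gamma_j$, the sequence $E_j$ is normalized and
\begin{equation}\label{eq:orth}
\int\xi'f_j^p\,d\sigma_j=0,\qquad D(E_j)\leqslant\delta(\Omega_j).
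\end{equation}
We now use the notation of Section \ref{secLocal}, along the subsequence of Lemma \ref{lemBlow}. After multiplication by a constant tending to one, we can write $f_j=1+\vartheta$ with $\int\vartheta\,d\sigma=0$. Then $|\vartheta|\leqslant C|z|+o(1)$ and $\alpha:=\|\vartheta\|_{L^2(\sigma)}\to0$.

\step{3}{Expansion.} Let $\mathcal O$ stand for any term of the form $o(\alpha^2)+O(\eps^2+\eps\alpha)$. By \eqref{eq:apriori}, $\int|\vartheta|^3d\sigma=\mathcal O$. Hence
\begin{equation}\label{eq:fp}
\int f_j^p\,d\sigma=S-\frac{p(1-p)}2\alpha^2+\mathcal O .
\end{equation}
Put $v_1=K[\sigma]$ and $v_2=K[\vartheta\sigma]$. Then $v_1\to v$ uniformly and $|v_2|\lesssim\alpha$. Since $|x-y|^{\lambda-1}$ is square integrable on $\Sp^n$, we have $\|K[\varphi]\|_{C^1}\lesssim\|\varphi\|_{L^2}$. By \eqref{eq:calib} and duality, $\|v_1-v\|_{L^2(\Sp^n)}\lesssim\eps$. Taylor's formula and Lemma \ref{lemExpand}, with $f=1$ and $h=0$, now give
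\[
\int_Ev_1^{-Q}=(Q+1)\int_Ev^{-Q}-QI(1,g_0)+O(\eps^2)=J+O(\eps^2).
\]
Moreover, $K[v_1^{-Q-1}1_E]=u+O(\eps)=u(0)+O(|z|+\eps)$. Therefore
\[
\int_Ev_1^{-Q-1}v_2=\int\vartheta\,K[v_1^{-Q-1}1_E]\,d\sigma=O(\eps\alpha).
\]
A second use of Taylor's formula yields
\[
\int_E(v_1+v_2)^{-Q}=J+\frac{Q(Q+1)}2u(0)\|v_2/v\|_*^2+\mathcal O .
\]
Combining this with \eqref{eq:fp} and the reversed H\"older inequality for $g_j$, we obtain
\begin{equation}\label{eq:final}
2S\log(\mathcal R_j/\C^+)\geqslant(1-p)\alpha^2-(Q+1)\|v_2/v\|_*^2+\mathcal O .
\end{equation}

\step{4}{Conclusion.} Suppose that $\alpha=O(\eps)$ along a subsequence. By Lemma \ref{lemBlow} and \eqref{eq:orth}, the right side of \eqref{eq:final} is then at least $-C\delta(\Omega_j)$. This contradicts \eqref{eq:contra2}.

Otherwise $\eps/\alpha\to0$. Along a subsequence, $\vartheta\sigma/\alpha$ converges weakly to $\varphi\,\sigma_H$, where $\int_\Gamma\varphi^2\leqslant1$ and $\int_\Gamma\varphi=0$. By \eqref{eq:orth} and \eqref{eq:calib}, $\int\xi'\vartheta\,d\sigma=O(\eps+\alpha^2)$, so $\int_\Gamma\xi'\varphi=0$. Divided by $\alpha^2$, the right side of \eqref{eq:final} tends to $1-p-(Q+1)\|\mathcal U\varphi\|_*^2$. This is positive by Lemma \ref{lemSpectral}(ii), which again contradicts \eqref{eq:contra2}. Theorem \ref{thmDeficit} is proved.\qed

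\medskip
The last assertion of Theorem \ref{thmDeficit} applies, for instance, to nearly round ellipsoids. If $T$ is linear and $|T-\mathrm{id}|\leqslant\eta$, then the numbers $A$ and $V$ for $TB$ at $(Ta,t)$ differ from those for $B$ at $(a,t)$ by factors $1+O(\eta)$. Since $\mathcal I$ is uniformly continuous, $\overline\delta(TB)\to0$ as $\eta\to0$. For these sets, $\C^+-\C(TB)$ is comparable to $\delta(TB)$.

\section{Existence and nonexistence of extremal functions: Proof of Theorem \ref{thmExistence}}

Part (ii) is now immediate. A ball has extremal functions by conformal invariance. For any other bounded $C^1$ domain, Theorem \ref{thmDeficit} and Proposition \ref{propCriterion} apply.

\subsection{Proof of part (iii)}

Put $k=m-\tau<m$ and $s=k/P$. Then $s=2m/P-\lambda=\lambda-2n/Q$. The hypothesis means that $k\ne0$ and $k\notin(0,n-2)$.

For $N\in\partial B$, the inversion $\iota(x)=N+(x-N)/|x-N|^2$ maps $B$ onto a half space. Apply Theorem \ref{thmNN} to the functions whose values at $\iota x$ and $\iota y$ are $|x-N|^{\lambda+2m}f(x)$ and $|y-N|^{\lambda+2n}g(y)$. This gives, on $B$,
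\begin{equation}\label{eq:pole}
I(f,g)\geqslant\C^+\big\||x-N|^{-s}f\big\|_p\,\big\||y-N|^sg\big\|_r .
\end{equation}
Let $\|g\|_r=1$ and $u=K[g1_B]$. We may assume that $g\in L^1(B)$, since otherwise $u$ is infinite except possibly at one point. Then $u$ is positive and continuous. Take $f=u^{-P-1}|x-N|^{-k}$ in \eqref{eq:pole}, and apply Jensen's inequality for the probability measure $g^rdy$. We obtain
\begin{equation}\label{eq:jensen}
(\C^+)^P\int_{\partial B}\frac{u^{-P}}{|x-N|^k}d\sigma\leqslant\Big(\int_Bg^r|y-N|^{sr}dy\Big)^{-P/r}<\int_B\frac{g^r}{|y-N|^k}dy .
\end{equation}
The last inequality is strict because $s\neq0$.

The function $U(y)=\int_{\partial B}|y-N|^{-k}d\sigma(N)$ is radial, and it is continuous on $\overline B$ since $k<m$. In $B$ we have
\[
\Delta U=k(k-n+2)\int_{\partial B}|y-N|^{-k-2}d\sigma(N)\geqslant0 .
\]
Hence $U$ does not exceed its boundary value. Integrating \eqref{eq:jensen} in $N$ gives $(\C^+)^P\int_{\partial B}u^{-P}d\sigma<1$. By \eqref{eq:holder}, $I(f,g)>\C^+\|f\|_p\|g\|_r$ for all nonzero $f$ and $g$. Since $\C(B)\leqslant\C^+$, part (iii) follows.\qed

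\subsection{Proof of part (i)}

Here $1<\tau<m$, and so $\tau'>n$. By Proposition \ref{propCriterion}, it suffices to derive a contradiction from $\C(\Omega)=\C^+$.

\step{1}{The first variation at the half space.} Let $(f_0,g_0)$ be an extremal pair on $\R^n_+$, with $f_0$ radial and $I(f_0,g_0)=1$. Put $v=K[f_0\,dx]$ and $u=K[g_0]$. Since $I(f_0,g_0)$ is finite, $f_0$ and $g_0$ have finite mass and finite moments of order $\lambda$. Thus $u$ and $v$ are comparable to $\langle\cdot\rangle^\lambda$. By the equality case of \eqref{eq:holder}, $f_0$ and $g_0$ are multiples of $u^{-P-1}$ and $v^{-Q-1}$. Hence
\[
f_0\lesssim\langle x\rangle^{-m-\tau-\lambda},\qquad g_0\lesssim\langle y\rangle^{-n-\tau'-\lambda}.
\]
Splitting the integrals at $|x-y|=\langle y\rangle/2$ and at $|x-y|=\langle x\rangle/2$ respectively, we get
\[
\int f_0|x-y|^{\lambda-1}dx\lesssim\langle y\rangle^{\lambda-1},\qquad\int g_0|x-y|^{\lambda-1}dy\lesssim\langle x\rangle^{\lambda-1}.
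\]
Consider the probability measure $d\pi=f_0(x)|x-y|^\lambda g_0(y)\,dxdy$, where $y=(y',y_n)$. By these bounds, the marginals of $|x-y|^{-1}d\pi$ in $x$ and in $y'$ have densities at most $C\omega$, where
\[
\omega(x)=\langle x\rangle^{-m-\tau-1},\qquad x\in\R^m .
\]
We can therefore define a radial function $\Psi$, with $|\Psi|\lesssim\omega$ and $\int\Psi=0$, by
\[
\int_{\R^m}\varphi\Psi\,dx=\int\frac{y_n(\varphi(y')-\varphi(x))}{|x-y|^2}\,d\pi .
\]
Its second moment is finite because $\tau>1$.

To find the sign of this moment, let $Y=(2y_ny',y_n^2)$. This field vanishes on $\partial\R^n_+$ and satisfies
\[
\dv Y=2ny_n,\qquad Y\cdot(y-x)=y_n\big(|x-y|^2+|y'|^2-|x|^2\big).
\]
Since $\tau'>1$, we have $\int_{\R^n_+}\dv(v^{-Q}Y)=0$. This identity reads
\[
\lambda Q\int|x|^2\Psi\,dx=(2n-\lambda Q)\int y_n\,d\pi=(n-\tau')\int y_n\,d\pi .
\]
Thus $\kappa:=-\frac1{2m}\int|x|^2\Psi\,dx$ is positive.

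\step{2}{Test functions near a contact point.} Choose a point at which a sphere enclosing $\Omega$ touches $\partial\Omega$. In suitable coordinates this point is $0$, and near it $\Omega=\{y_n>\phi(y')\}$. Here $\phi(0)=0$, $\nabla\phi(0)=0$ and $\phi(x)\geqslant c_0|x|^2$ with $c_0>0$. Given $\ell\in(0,1/4)$, we modify $\phi$ outside a small ball so that it becomes a nonnegative $\ell$-Lipschitz function on $\R^m$.

For small $a\in\R^m$ and $t>0$, let $\varphi(x)=(\phi(a+tx)-\phi(a))/t$ and $T(y)=(y',y_n+\varphi(y'))$. Restrict $f_0\,dx$ and $g_0\,dy$ to the ball of radius $c_\ell/t$, with $c_\ell$ small, and push them forward by $T$. This gives test functions on $(\Omega-(a,\phi(a)))/t$. The map $T$ preserves volume and does not decrease the area of the boundary. Since $p<1$, the product of the two norms is at least $(1-C_\ell t^\tau)\|f_0\|_p\|g_0\|_r$.

Put $d=\varphi(y')-\varphi(x)$. Then $|d|\leqslant\ell|x-y|$, and so
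\[
|Tx-Ty|^\lambda\leqslant|x-y|^\lambda\Big(1+\frac{\lambda y_nd}{|x-y|^2}+\frac{C\ell|d|}{|x-y|}\Big).
\]
Also $t|d|\leqslant\phi(a+ty')+\phi(a+tx)$, because $\phi\geqslant0$. The assumption $\C(\Omega)=\C^+$ therefore implies
\begin{equation}\label{eq:test}
0\leqslant\int\phi(a+tx)\big(\lambda\Psi(x)+C\ell\,\omega(x)\big)dx+C_\ell t^{1+\tau},
\end{equation}
where $C$ does not depend on $\ell$.

\step{3}{Averaging over the center.} Fix a smooth radial function $\varrho\geqslant0$ which is supported in $\{|x|\leqslant2\}$ and equals $1$ on $\{|x|\leqslant1\}$. Define
\[
\zeta(x)=\int_{|x|}^\infty s\varrho(s)\,ds,\qquad b(\eps)=\int\phi(\eps x)\varrho(x)\,dx .
\]
Since $\nabla\zeta=-x\varrho$, we have $\eps b'(\eps)=\int\phi(\eps x)\Delta\zeta\,dx$. For $0<\theta<1$, write $\Psi_\theta=\theta^{-m}\Psi(\cdot/\theta)$, and similarly for $\omega_\theta$. Then
\[
\omega_\theta*\zeta\lesssim\omega,\qquad|\theta^{-2}\Psi_\theta*\zeta+\kappa\Delta\zeta|\leqslant o_\theta(1)\,\omega\quad\text{as }\theta\to0 .
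\]
For $|x|\leqslant4$, the first bound is clear, and the second follows from Taylor's formula and dominated convergence. For $|x|>4$, both convolutions are $O(\theta^{1+\tau}\omega)$.

In \eqref{eq:test}, replace $(a,t)$ by $(\eps a,\theta\eps)$ and integrate against $\zeta(a)\,da$. For all small $\eps$, we obtain
\begin{equation}\label{eq:ode}
\eps b'(\eps)\leqslant\big(o_\theta(1)+C\ell\theta^{-2}\big)\int\phi(\eps x)\omega(x)\,dx+C_{\ell,\theta}\,\eps^{1+\tau}.
\end{equation}

\step{4}{Choice of the scale.} We use the classical device of P\'olya peaks. Fix $\gamma\in(2,1+\tau)$. We have $b(\eps)\leqslant C\eps$ for all $\eps$, and $b(\eps)\geqslant c\eps^2$ for small $\eps$. Hence there are arbitrarily small $\eps_1$ such that the maximum of $s^{-\gamma}b(s)$ on $[\eps_1,\infty)$ is attained at $\eps_1$. Let $\eps$ maximize $s^{-1/2}b(s)$ on $(0,\eps_1]$. Then
\[
\eps b'(\eps)\geqslant\tfrac12b(\eps),\qquad b(s\eps)\leqslant s^\gamma b(\eps)\quad\text{for all }s\geqslant1 .
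\]
The second inequality gives
\[
\int\phi(\eps x)\omega(x)\,dx\leqslant C\sum_{i\geqslant0}2^{-i(1+\tau)}b(2^i\eps)\leqslant Cb(\eps),
\]
with $C$ independent of $\ell$ and $\theta$. Choose $\theta$ small, and then $\ell$ small. Inequality \eqref{eq:ode} then yields $b(\eps)/4\leqslant C_{\ell,\theta}\,\eps^{1+\tau}$ for arbitrarily small values of $\eps$. This is impossible, because $b(\eps)\geqslant c\eps^2$ and $\tau>1$. The proof of Theorem \ref{thmExistence} is complete.\qed

\end{document}
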